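\documentclass[10pt, centertags]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\nab}{\nabla}
\newcommand{\kb}{\kappa_{\text{b}}}
\newcommand{\ko}{\kappa_{\text{o}}}
\newcommand{\phib}{\phi_{\text{b}}}
\newcommand{\Dom}{Dom\'{\i}nguez}
\newcommand{\Alv}{\'Alvarez L\'opez}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\let\leq=\leqslant
\let\geq=\geqslant
\let\pd=\partial

\begin{document}
\title{Invariant Densities and Harmonic Mean Curvature for Riemannian Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mason dilated a bundle-like metric on a compact manifold by the invariant
density $\phi$ of a diffusion, making the basic part of the mean curvature
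basic-harmonic, and asked whether $\phi$ can also serve in \Dom's tenseness
theorem. We show that it can. After the same dilation and a change of normal
bundle, the whole mean curvature form is basic and harmonic, and we determine
all dilations with this property. We then remove compactness: every Riemannian
foliation with a complete bundle-like metric has a complete bundle-like metric
with harmonic mean curvature. Completeness cannot be omitted.
\end{abstract}

\maketitle

\section{INTRODUCTION}

We first recall how a diffusion enters the study of the mean curvature of a
foliation. Let $\F$ be a Riemannian foliation of a compact connected manifold
$M$, let $g$ be a bundle-like metric, and let $\kappa$ be the mean curvature
of the leaves. Using the Eells--Elworthy construction, Mason [Ma] associated
with these data a diffusion with generator $A=\frac12(\Delta+\kappa)$. It has
a unique invariant probability density $\phi$, which is smooth and positive.
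There are two natural ways to change $g$ while keeping its transverse part.
A \emph{dilation} rescales the metric along the leaves by a function, and a
\emph{tilt} changes the orthogonal complement of the leaves. The known results
are as follows.

1) Orthogonal projection onto the basic forms preserves smoothness, and takes
positive functions to positive functions. In the resulting splitting
$\kappa=\kb+\ko$, the basic part $\kb$ is closed, and its cohomology class does
not depend on $g$ (\Alv\ [AL]).

2) After dilation by $\phi$, the form $\kb$ is basic-harmonic
[Ma, Theorem 6.2]. A dilation with this property was also found by March,
Min-Oo and Ruh [MMR]. Nothing is asserted about $\ko$.

3) Some dilation and tilt make $\kappa$ basic (\Dom\ [Dom]). Combining this
with 2), one obtains a metric for which $\kappa$ is basic and harmonic.

4) If $M$ is not compact but the bundle-like metric $g$ is complete, then
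$\kappa$ is basic and closed for some metric (Nozawa [No, Corollary 1.10]; see
[NR] for flows). That metric is not asserted to be complete, nor its mean
curvature to be coclosed.

The dilating function in 3) is obtained from a finiteness theorem for the
spectral sequence of $\F$, whereas $\phi$ is determined by a scalar elliptic
equation. In [Ma, \S8] Mason asks whether the first can be replaced by the
second. He gives this as an original motivation for his paper, and explains
that the obstacle is the lack of control over the non-basic part of $\phi$.

Theorem 4.2 answers the question affirmatively. \emph{For every bundle-like
metric on a compact manifold, dilation by $\phi$ followed by a tilt makes the
whole form $\kappa$ basic and harmonic.} Here and below, harmonic means closed
and coclosed on $M$. The proof uses neither 3) nor probability theory.
Theorem 4.3 shows that a probability density can take the place of $\phi$ if
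and only if it differs from $\phi$ by the divergence of a vector field tangent
to the leaves. The tilt is given by a formula. It follows that the new metric
keeps the symmetries of the old one and is real-analytic if the data are. When
$H^1(M;\mathbb R)=0$ it can be chosen to depend smoothly on the foliation
(Corollary 4.4).

The main tool is Lemma 3.2, which concerns a pair of elliptic operators
intertwined by the leafwise derivative. It has two sources. Riesz theory for
compact operators adapted to a foliation was introduced by Sarkaria [Sa] and
used by Masa [Mas] and \Dom. Commutation between transverse and leafwise
operators is central to the work of \Alv\ and Kordyukov [AK]. The new
observation is that the equation expressing 2) is exactly the identity needed
to apply such an argument to $\phi$.

Section 5 removes the compactness hypothesis. Theorem 5.5 states that
\emph{every complete bundle-like metric can be dilated and tilted to a complete
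metric whose mean curvature is basic and harmonic.} When the leaves are
relatively compact, this follows from 2) and 4) by exhaustion. Otherwise the
difficulty is to retain completeness, and we show that the mean curvature of a
complete metric can then be prescribed arbitrarily (Proposition 5.4). The
examples in Section 6 show that the tilt, the dilation and the completeness
hypothesis are all needed. We end by showing what remains true when $\F$ is
not Riemannian.

\section{DILATIONS AND TILTS}

Throughout, $M$ is a connected $n$-manifold without boundary, and $\F$ has
dimension $p\geq1$ and codimension $q\geq1$. No orientability is assumed. Until
Section 7, $\F$ is Riemannian and $g$ is bundle-like. Put $V=T\F$ and
$Q=V^\bot$, and write $df=d_Vf+d_Qf$ accordingly. We identify $Q$ with $TM/V$
and with the bundle of covectors that vanish on $V$. Integrals, formal adjoints
and the $L^2$ product $(\,\cdot\,,\cdot\,)$ refer to the volume density $\mu$
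of $g$.

Let $\nab$ be the transverse Levi-Civita connection on $Q$, locally the
pull-back of the Levi-Civita connection of a local quotient. For
$X\in\Gamma(V)$ and $Y,Y'\in\Gamma(Q)$ it satisfies
\begin{equation}\label{conn}
\nab_XY=[X,Y]^Q,\qquad \nab_YY'-\nab_{Y'}Y=[Y,Y']^Q,\qquad R(X,\cdot)=0 .
\end{equation}
If $E$ is a tensor bundle of $Q$, the restriction of $\nab$ to the leaves is an
operator $D:\Gamma(E)\to\Gamma(V^*\otimes E)$, whose kernel consists of the
basic sections. The leafwise exterior covariant derivative $D_1$ on
$\Gamma(V^*\otimes E)$ satisfies $D_1D=0$. The notation $\im D^*$ always means
the image of the smooth sections, with no closure taken.

Let $\{e_a\}$ be a local orthonormal frame of $Q$, and set
$\dv_QY=\sum_a\langle\nab_{e_a}Y,e_a\rangle$ and $\Delta_Q=\dv_Qd_Q$. By the
definition of the mean curvature,
\begin{equation}\label{div}
\dv Y=\dv_QY-\langle\kappa,Y\rangle,\qquad Y\in\Gamma(Q).
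\end{equation}
Hence the operator $L=2A$ on functions is
\begin{equation}\label{L}
L=\Delta+\kappa=\Delta_Q-D^*D .
\end{equation}

\begin{dfn}
Let $\lambda>0$ be a smooth function and $\eta:Q\to V$ a bundle map. The metric
$g[\lambda,\eta]$, obtained by dilating by $\lambda$ and tilting by $\eta$, is
defined by
\[
|Y+X|^2_{g[\lambda,\eta]}=|Y|^2+\lambda^{2/p}|X-\eta Y|^2,\qquad Y\in Q,\ X\in V .
\]
\end{dfn}

This metric is bundle-like, with the same transverse metric as $g$ and with
volume density $\lambda\mu$. Using $g$, we regard $\eta$ as a section of
$V^*\otimes Q$. If $\eta=\alpha\otimes Z$, meaning
$\eta Y=\langle\alpha,Y\rangle Z$, then
$\langle\eta,DY\rangle=\langle\alpha,\nab_ZY\rangle$, and so
\begin{equation}\label{Dstar}
D^*(\alpha\otimes Z)=-\nab_Z\alpha-(\dv Z)\alpha .
\end{equation}
The next lemma is standard; compare [AL, \S\S4--5].

\begin{lem}
The mean curvature $\hat\kappa$ of $g[\lambda,\eta]$ is given by
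\begin{equation}\label{khat}
\lambda\hat\kappa=\lambda\kappa-d_Q\lambda+D^*(\lambda\eta).
\end{equation}
Equivalently, for all compactly supported $Y\in\Gamma(Q)$,
\begin{equation}\label{weak}
\int\lambda\,\bigl(\dv_QY-\langle\hat\kappa,Y\rangle\bigr)=-(\lambda\eta,DY).
\end{equation}
It is harmonic for $g[\lambda,\eta]$ if and only if $\theta=\hat\kappa$
satisfies
\begin{equation}\label{harm}
D\theta=0,\qquad d\theta=0,\qquad \dv_Q\theta=|\theta|^2 .
\end{equation}
\end{lem}

\begin{proof}
The connection $\nab$ is unchanged, and the vectors $e_a+\eta e_a$ form an
orthonormal frame of the new normal bundle. By \eqref{div}, the new divergence
of $Y+\eta Y$ is $\dv_QY+\langle\eta,DY\rangle-\langle\hat\kappa,Y\rangle$.
Integration against $\lambda\mu$ gives \eqref{weak}, which is equivalent to
\eqref{khat} by \eqref{div}. If $\hat\kappa$ is closed then it is basic, since
it vanishes on $V$. Its new divergence is then
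$\dv_Q\hat\kappa-|\hat\kappa|^2$.
\end{proof}

\section{TRANSVERSE OPERATORS AND EXACT FUNCTIONALS}

Let $\nab^Q:\Gamma(E)\to\Gamma(Q\otimes E)$ be the restriction of $\nab$ to
directions in $Q$.

\begin{dfn}
A {\bf transverse operator} between tensor bundles of $Q$ is a finite sum of
compositions of operators $\nab^Q$ and basic bundle maps. A linear functional
$\ell$ on $\Gamma(E)$, with $M$ compact, is {\bf exact} if
$\ell(s)=(\sigma,Ds)$ for some smooth section $\sigma$ of $V^*\otimes E$.
\end{dfn}

\begin{lem}
For each transverse operator $P$ there is a differential operator $P'$ with
$DP=P'D$ whose principal symbol is $1_{V^*}$ tensored with that of $P$.
\end{lem}

\begin{proof}
For a basic bundle map $\Phi$ take $1\otimes\Phi$. For $\nab^Q$, \eqref{conn}
gives
\[
(D\nab^Qs)(X)(Y)=\nab_X\nab_Ys-\nab_{[X,Y]^Q}s=\nab_Y\bigl(Ds(X)\bigr)-Ds\bigl([Y,X]^V\bigr).
\]
The expression $\nab_Y(\sigma(X))-\sigma([Y,X]^V)$ is tensorial in
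$X\in\Gamma(V)$ and in $Y\in\Gamma(Q)$, and it defines $(\nab^Q)'\sigma$. Now
compose and add.
\end{proof}

\begin{lem}
Let $M$ be compact. Let $P$ be a second-order transverse operator on
$\Gamma(E)$ with principal part $\sum_a\nab_{e_a}\nab_{e_a}$, and put
$T=P-D^*D$. Let $\ell$ be a linear functional on $\Gamma(E)$ such that
$\ell\circ T$ is exact and $\ell$ vanishes on every basic section in the
generalized kernel of $T$. Then $\ell$ is exact.
\end{lem}

\begin{proof}
Put $T'=P'-DD^*-D_1^*D_1$. Then $DT=T'D$, and both $T$ and $T'$ have the
principal part of the Laplacian of $M$. They therefore have compact resolvents.
Choose a circle about $0$ such that neither operator has a nonzero eigenvalue
on or inside it, and set
\[
\Pi=\frac1{2\pi i}\oint(z-T)^{-1}dz,\qquad
G=-\frac1{2\pi i}\oint(z-T)^{-1}\frac{dz}{z}.
\]
Define $\Pi'$ and $G'$ in the same way from $T'$. These operators are real, and
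by elliptic regularity they and their adjoints preserve smooth sections. The
image of $\Pi$ is the generalized kernel of $T$, which is finite-dimensional.
Moreover,
\[
1=\Pi+TG,\qquad D\Pi=\Pi'D,\qquad DG=G'D .
\]
Since $\ell$ vanishes on $\ker D\cap\im\Pi$, there is a unique $m$ in the
finite-dimensional space $D(\im\Pi)$ such that $\ell(s)=(m,Ds)$ for all
$s\in\im\Pi$. Write $\ell(Ts)=(\xi,Ds)$. For any $s\in\Gamma(E)$ we obtain
\[
\ell(s)=\ell(\Pi s)+\ell(TGs)=(m,\Pi'Ds)+(\xi,G'Ds)=(\sigma,Ds),
\]
where
\begin{equation}\label{sigma}
\sigma=\Pi'^*m+G'^*\xi. \qedhere
\end{equation}
\end{proof}

The range of $D$ is in general not closed, because of small divisors. The proof
avoids them by inverting $D$ only on a finite-dimensional space.

\section{THE FUNCTION $\phi$}

In this section $M$ is compact, and $\phi$ is the smooth positive function with
$L^*\phi=0$ and $\int\phi=1$ [Ma, Proposition 6.1]. The kernel of $L$ consists
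of the constants by the maximum principle. The equation $Lf=1$ has no solution,
because $\int\phi\,Lf=0$. Thus the generalized kernel of $L$ also consists of
the constants.

By fact 1) of the Introduction [AL, Theorem 2.1, Proposition 2.2,
Corollary 3.5], the form
\[
\theta=\kb-d\log\phib
\]
is smooth, basic and closed. We define transverse operators on sections $Y$ of
$Q$, functions $f$, and sections $\beta$ of $\Lambda^2Q$ by
\begin{gather*}
BY=\dv_QY-\langle\theta,Y\rangle,\qquad Cf=d_Qf+f\theta,\\
B_2\beta=\sum_a(\nab_{e_a}\beta)(e_a,\cdot)-\beta(\theta,\cdot),\qquad
(d_QY)(e_a,e_c)=\langle\nab_{e_a}Y,e_c\rangle-\langle\nab_{e_c}Y,e_a\rangle .
\end{gather*}
Direct calculation gives
\begin{equation}\label{BC}
BCf=\Delta_Qf+(\dv_Q\theta-|\theta|^2)f .
\end{equation}
The following lemma is fact 2) in the form that we need.

\begin{lem}
We have $\int\phi\,BY=0$ for every basic $Y$, and $\theta$ satisfies
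\eqref{harm}.
\end{lem}

\begin{proof}
If $Y$ is basic then so is $BY$. Hence, by \eqref{div},
\[
\int\phi\,BY=\int\phib\,BY=\int\langle\phib\kb-d\phib-\phib\theta,\,Y\rangle=0 .
\]
The function $v=\dv_Q\theta-|\theta|^2$ is basic. Taking $Y=Cv$ gives
$0=\int\phi\,(Lv+v^2)=\int\phi\,v^2$, so $v=0$.
\end{proof}

\begin{thm}
Let $g$ be any bundle-like metric on a compact connected manifold. There is a
tilt $\eta$ such that the mean curvature form of $g[\phi,\eta]$ is $\theta$. In
particular, it is basic and harmonic.
\end{thm}

\begin{proof}
Let $\ell(Y)=\int\phi\,BY$. By \eqref{weak} it is enough to prove that $\ell$
is exact: if $\ell(Y)=(\sigma,DY)$, we take $\eta=-\sigma/\phi$. By Lemma 4.1,
$\ell$ vanishes on all basic sections. We apply Lemma 3.2 to
\[
P=CB+B_2d_Q,\qquad T=P-D^*D .
\]
Replacing $\nab^Q$ by a covector $\zeta\in Q$ turns $PY$, to top order, into
\[
\langle\zeta,Y\rangle\zeta+\bigl(|\zeta|^2Y-\langle\zeta,Y\rangle\zeta\bigr)=|\zeta|^2Y,
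\]
so $P$ has the required principal part. It remains to show that $\ell\circ T$
is exact.

By \eqref{BC} and Lemma 4.1 we have $BC=\Delta_Q=L+D^*D$. Since $L^*\phi=0$,
this gives
\begin{equation}\label{first}
\int\phi\,BCf=(D\phi,Df)\qquad\text{for all }f\in C^\infty(M).
\end{equation}

Next we compute $BB_2$. With $\nab^2=\nab^Q\nab^Q$,
\begin{align*}
BB_2\beta={}&\sum_{a,c}(\nab^2_{e_c,e_a}\beta)(e_a,e_c)
-\sum_c(\nab_{e_c}\beta)(\theta,e_c)-\sum_a(\nab_{e_a}\beta)(e_a,\theta)\\
&-\sum_c\beta(\nab_{e_c}\theta,e_c)+\beta(\theta,\theta).
\end{align*}
Since $\beta$ is skew, the second and third terms cancel and the last is zero.
The fourth is zero because $d\theta=0$ makes $\nab^Q\theta$ symmetric. In the
first term we skew-symmetrize, using
\[
\nab^2_{e_c,e_a}-\nab^2_{e_a,e_c}=R(e_c,e_a)+\nab_{[e_c,e_a]^V},
\]
which follows from \eqref{conn}. The curvature contributes contractions of
$\beta$ with the transverse Ricci tensor, and these vanish by symmetry. Thus
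\begin{equation}\label{second}
BB_2\beta=\tfrac12\sum_{a,c}\bigl(\nab_{[e_c,e_a]^V}\beta\bigr)(e_a,e_c)=\mathcal R(D\beta),
\end{equation}
where $\mathcal R$ is a bundle map determined by the integrability tensor of
$Q$.

Combining \eqref{first}, \eqref{second} and Lemma 3.1, we find
\[
\ell(TY)=(D\phi,B'DY)+(\phi,\mathcal R\,d_Q'DY)-(\phi,BD^*DY)=(\xi,DY),
\]
where
\begin{equation}\label{xi}
\xi=B'^*D\phi+(d_Q')^*\mathcal R^*\phi-DB^*\phi .
\end{equation}
Lemma 3.2 now shows that $\ell$ is exact. The form $\theta$ is harmonic for the
new metric by Lemmas 2.1 and 4.1.
\end{proof}

{\it Remark} 1. By \eqref{khat}, the theorem says that
$\phi\kappa-d_Q\phi-\phi\theta\in\im D^*$. Multiplication by a basic function
commutes with $D^*$. Dividing by $\phib$, we see that $\lambda=\phi/\phib$
satisfies
\[
d_Q\lambda-\lambda\ko\in\im D^* .
\]
This is the equation $d_{1,0}\lambda-\lambda\ko\in\delta_\F\mathcal A^{1,1}$
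of [Ma, \S8]. Mason noted that $\phi$ itself can solve it only if $\phib$ is
constant. We now see that this condition is also sufficient.

\medskip
Multiplying $\lambda$ by a constant does not affect \eqref{khat}, so the next
theorem describes all dilations that can be used.

\begin{thm}
Let $\lambda>0$ be smooth, with $\int\lambda=1$. There is a tilt $\eta$ for
which $g[\lambda,\eta]$ has harmonic mean curvature if and only if
$\lambda-\phi=\dv X$ for a smooth vector field $X$ tangent to the leaves. In
that case the mean curvature is $\theta$, and an isotopy preserving every leaf
carries $\phi\mu$ to $\lambda\mu$.
\end{thm}

\begin{proof}
If $\lambda-\phi=\dv X$, then $\int(\lambda-\phi)BY=-(X,B'DY)$. Hence
$Y\mapsto\int\lambda\,BY$ is exact, and \eqref{weak} provides a tilt giving
mean curvature $\theta$.

Conversely, suppose that $g[\lambda,\eta]$ has harmonic mean curvature
$\theta_1$. Define $\tilde B$ and $\tilde C$ as above, with $\theta_1$ in place
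of $\theta$. By Lemma 2.1, $\tilde B\tilde C=\Delta_Q$ and
$\int\lambda\,\tilde BY=-(\lambda\eta,DY)$. The functional
$\ell(f)=\int(\lambda-\phi)f$ therefore satisfies
\[
\ell(Lf)=\int\lambda\,(\tilde B\tilde Cf-D^*Df)=-(\lambda\eta,\tilde C'Df)-(D\lambda,Df).
\]
So $\ell\circ L$ is exact, and $\ell$ vanishes on the constants. By Lemma 3.2
with $P=\Delta_Q$, $\ell$ is exact, which means that $\lambda-\phi=\dv X$ with
$X\in\Gamma(V)$.

Both $\int\lambda\,BY$ and $\int\lambda\,\tilde BY$ now vanish for basic $Y$.
Taking $Y=\theta-\theta_1$ gives $\theta_1=\theta$. The isotopy is Moser's,
namely the flow of the time-dependent field $-X/((1-t)\phi+t\lambda)$.
\end{proof}

The uniqueness of the form $\theta$ was already known; see [MMR] and
[JR, \S2].

\begin{cor}
Let $\eta$ be the tilt given by \eqref{sigma} and \eqref{xi}.

{\rm a)} Every isometry of $g$ preserving $\F$ is an isometry of
$g[\phi,\eta]$.

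{\rm b)} If $M$, $\F$ and $g$ are real-analytic, then so is $g[\phi,\eta]$.

{\rm c)} Suppose that $H^1(M;\mathbb R)=0$, and let $(\F_t,g_t)$ be a smooth
family of Riemannian foliations with bundle-like metrics. Then $\phi_t$ is
smooth in $t$, and there is a smooth family of tilts $\eta_t$ such that the
leaves of $\F_t$ are minimal for $g_t[\phi_t,\eta_t]$.
\end{cor}

\begin{proof}
Part a) holds because no choices enter the formulas.

For b), recall that solutions of elliptic systems with analytic coefficients
and analytic right-hand side are analytic. This applies to $\phi$. Locally
$\theta=-d\log u$ with $u$ basic, and \eqref{harm} gives $Lu=0$, so $\theta$ is
analytic. Hence $\xi$ and the coefficients of $T'$ are analytic. By
\eqref{sigma}, $T'^*\sigma-\xi$ lies in the generalized kernel of $T'^*$, which
consists of analytic sections. Thus $\sigma$ is analytic.

For c), $\phi_t$ is smooth in $t$ because $0$ is an algebraically simple
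eigenvalue of $L_t$. For each $t$ we have $\theta=df$ with $f$ basic. Lemma 4.1
gives $0=\int\phi\,B\theta=\int\phi\,(Lf-|\theta|^2)$, so $\theta=0$.

Fix $t_0$. We claim that $D$ is injective on $\im\Pi$ at $t_0$. Otherwise,
since $T$ is nilpotent on the invariant subspace $\ker D\cap\im\Pi$, there is a
basic $Y\neq0$ with $PY=0$. Applying Lemma 4.1 to the basic sections $(BY)Y$
and $dY(\cdot,Y)$ gives
\[
0=\int\phi\,\langle PY,Y\rangle=-\int\phi\,\bigl((BY)^2+|dY|^2\bigr).
\]
Then $Y=df$ with $f$ basic and $Lf=0$, so $Y=0$. This proves the claim.

For $t$ near $t_0$, run the proof of Lemma 3.2 with the circle chosen at $t_0$.
The contour integrals are smooth in $t$, and $D$ remains injective on $\im\Pi$.
Hence $m$ is smooth in $t$, and \eqref{sigma} gives a smooth family of tilts.
Equation \eqref{khat} is affine in $\eta$, so these local families can be
combined by a partition of unity in $t$.
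\end{proof}

\section{COMPLETE MANIFOLDS}

We now assume only that $g$ is complete. Two standard facts will be used
[Mo, Chap.~3]. A geodesic that is orthogonal to the leaves at one point is
orthogonal to them everywhere. If $v(t)\in Q$ is parallel along a leafwise
path, then $\exp v(t)$ is again a leafwise path.

Nearby plaques are joined by short orthogonal geodesics, so the second fact has
the following consequence. Every point has a neighborhood $O$ such that, for
$z,z'\in O$, any leafwise path from $z$ is \emph{shadowed} by one from $z'$.
By this we mean that the two paths, suitably parametrized, stay at distance
less than $1$. In particular, either all leaves are bounded or all are
unbounded. In Lemmas 5.1--5.3 the leaves are assumed to be unbounded.

\begin{lem}
For each compact set $K$ there is a compact set $K'$ such that every point
outside $K'$ can be joined to arbitrarily distant points by leafwise paths in
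$M\setminus K$.
\end{lem}

\begin{proof}
Suppose that the conclusion fails at points $x_i\to\infty$, and put
$\rho=d(\cdot,K)$. The leaf through $x_i$ is unbounded, so it must meet $K$.
For large $i$ there is thus a leafwise path in $\{\rho\geq3\}$ from a point
$y_i$ with $\rho(y_i)=3$ to $x_i$. Passing to a subsequence, we may assume that
all $y_i$ lie in one neighborhood $O$ as above. Shadowing the $i$-th path, we
join $y_1$, and hence $x_1$, to a point within distance $1$ of $x_i$ by a
leafwise path in $\{\rho>2\}$. This contradicts the choice of $x_1$.
\end{proof}

An embedded leafwise arc has arbitrarily thin neighborhoods with coordinates
$(s,z)\in(-1,2)\times\mathbb B^{n-1}$ in which the arc is $[0,1]\times\{0\}$
and $\pd_s$ is tangent to the leaves. Here $\mathbb B^{n-1}$ is the open unit
ball. We call such a neighborhood a \emph{tube}.

The next lemma provides an exhaustion with bounded gradient and no local maxima
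along the leaves. Its first step is modeled on the construction of subharmonic
exhaustions of open manifolds; compare [GW].

\begin{lem}
There are a proper locally Lipschitz function $F>0$, a locally finite cover by
relatively compact open sets $U_j$, smooth functions $f_j$ defined near
$\overline U_j$, and functions $\psi_j\in C_c^\infty(U_j,[0,1])$ with the
following properties.

{\rm i)} $F(x)=\max\{f_j(x):x\in U_j\}$, and $f_j\geq F-2$ on $U_j$.

{\rm ii)} Call $j$ {\rm active} at $x$ if $x\in U_j$ and $f_j(x)=F(x)$. The set
where $j$ is active is compact, and $\psi_j=1$ near it.

{\rm iii)} On $\overline U_j$ we have $|df_j|<4$ and $d_Vf_j\neq0$. The set
$\overline U_j$ is a closed flow box for the leafwise field
$Z_j=d_Vf_j/|d_Vf_j|^2$, with $f_j$ as flow coordinate.
\end{lem}

\begin{proof}
1. By Lemma 5.1 there is an exhaustion by compact sets
$K_k\subset\operatorname{int}K_{k+1}$, with $K_{-1}=K_0=\emptyset$, such that
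each point of $S_k=K_{k+1}\setminus\operatorname{int}K_k$ is joined to
$M\setminus K_{k+1}$ by a leafwise arc missing $K_{k-1}$. In a thin tube around
such an arc, consider the function $s+\frac12-8|z|^2$ on the compact set where
it is nonnegative and $s\leq1$. Extend it by zero to $M$. The result is upper
semicontinuous, is positive near the initial point of the arc, and vanishes on
$K_{k-1}$. It is discontinuous only on the face $s=1$, which lies outside
$K_{k+1}$.

Let $\beta_k$ be the maximum of finitely many such functions, chosen so that
$\inf_{S_k}\beta_k>0$. Choose constants $c_k>0$ inductively so that on $S_k$
the function $c_k\beta_k$ exceeds both $k$ and all $\sup c_i\beta_i$ with
$i<k$. Put $u=\max_kc_k\beta_k$. This maximum is locally finite, so $u$ is
positive, upper semicontinuous and locally bounded, and it tends to infinity.
Outside $K_{k+1}$ the maximum is not attained by $c_k\beta_k$. Consequently,

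\smallskip
$(*)$\quad at each point, $u$ is touched from below by a smooth function whose
leafwise differential there is nonzero.
\smallskip

Choose $0=t_0<t_1<\cdots\to\infty$ such that $u<t_{k+1}$ within distance $1$ of
$\{u\leq t_k\}$. Compose $u$ with a smooth function of positive derivative that
takes $t_k$ to $k$. The properties above persist, and now also
$u(y)\leq u(x)+2+d(x,y)$ for all $x,y$.

2. Consider the sup-convolution
\[
f(x)=\max_y\bigl(u(y)-\tfrac12d(x,y)^2\bigr)\geq u(x).
\]
The maximum is attained, and only at points $y$ with $d(x,y)<4$. Hence $f$ is
proper and locally Lipschitz. Fix $x$ and a maximizing point $y$. By $(*)$ we
have $y\neq x$. Let $c:[0,1]\to M$ be a minimal geodesic from $x$ to $y$, and
let $o$ be its midpoint. The function
\[
y'\mapsto f(x)+\tfrac12\bigl(d(x,o)+d(o,y')\bigr)^2
\]
is smooth near $y$, touches $u$ from above at $y$, and has gradient
$\dot c(1)$ there. By $(*)$, $\dot c(1)$ is not orthogonal to the leaves, and
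therefore neither is $\dot c(0)$. The function
\[
f_x(x')=u(y)-\tfrac12\bigl(d(x',o)+d(o,y)\bigr)^2-d(x',x)^2
\]
is smooth near $x$, equals $f$ at $x$, and is less than $f$ elsewhere. Its
gradient at $x$ is $\dot c(0)$.

3. Choose a flow box $U_x\ni x$ of diameter less than $1$ on whose closure
$f_x$ satisfies iii) and $|f_x-f|<1$. Add to $f_x$ a positive constant so small
that this inequality persists and $f_x<f$ on $\pd U_x$. The open sets
$\{f_x>f\}\cap U_x$ cover $M$. Select a subfamily $(U_j,f_j)$ for which these
sets still cover $M$ and the $U_j$ are locally finite. Define $F$ by i), so
that $f<F<f+1$, and take $\psi_j=1$ near the compact set
$\{f_j\geq f\}\cap U_j$.
\end{proof}

\begin{lem}
Let $K\subset\{F>b\}$ be compact. There is a locally bounded function $c$ on
$M$ with the following property. Every $\omega\in\Gamma(Q)$ supported in $K$
equals $D^*\sigma$ for a smooth $\sigma$ that vanishes outside $\{F>b\}$ and
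satisfies $|\sigma|\leq c\,\sup|\omega|$.
\end{lem}

\begin{proof}
Suppose that $j$ is active at $y$, and follow $Z_j$ from $y$. By Lemma 5.2 this
is possible for a time $\tau_j>0$ independent of $y$. Along the way
$F\geq F(y)$, and at the end $F\geq F(y)+\tau_j$. Only finitely many $U_j$ meet
$\{F\leq b+1\}$. Hence each $y\in K$ is joined to $\{F>b+1\}$ by a leafwise arc
in $\{F>b\}$.

Take a thin tube around this arc, and suppose that $\omega$ is supported near
$y$. Solve the linear ordinary differential equation
$-\nab_{\pd_s}\alpha-(\dv\pd_s)\alpha=\omega$ with $\alpha=0$ near $s=-1$, and
cut $\alpha$ off near $s=1$. By \eqref{Dstar} we obtain
$\omega=D^*\sigma_1+\omega_1$. Here $\sigma_1$ and $\omega_1$ are supported in
fixed compact subsets of $\{F>b\}$ and $\{F>b+1\}$, respectively, and both are
bounded by a constant times $\sup|\omega|$. A partition of unity extends this
to every $\omega$ supported in $K$. Repeat the argument with $\omega_1$ and
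$b+1$, and so on. Since $F$ is proper, the sum
$\sigma=\sigma_1+\sigma_2+\cdots$ is locally finite.
\end{proof}

\begin{prop}
Let $g$ be complete, with unbounded leaves. Then every $\theta\in\Gamma(Q)$ is
the mean curvature of a complete metric $g[\lambda,\eta]$ with $\lambda\geq1$.
\end{prop}

\begin{proof}
Put $\mathcal E(\lambda,\sigma)=\lambda(\kappa-\theta)-d_Q\lambda+D^*\sigma$.
By \eqref{khat} we must solve $\mathcal E(\lambda,\lambda\eta)=0$. The operator
$\mathcal E$ is linear, and by \eqref{Dstar},
\begin{equation}\label{leib}
\mathcal E(\psi\lambda,\psi\lambda\eta)=\psi\,\mathcal E(\lambda,\lambda\eta)-\lambda\,d\psi\circ(1+\eta).
\end{equation}
Let $h:\mathbb R\to\mathbb R$ be smooth, with $h(0)=0$ and $h'>0$. We say that
a statement holds \emph{for steep} $h$ if there are numbers $N_k$ such that it
holds whenever $h'\geq N_k$ on $[k,k+1]$ for every $k\in\mathbb Z$. Such
functions $h$ always exist. We shall take
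\[
\lambda=\sum_j\psi_je^{h(f_j)}\geq e^{h(F)}\geq1,\qquad
w_j=\psi_je^{h(f_j)}/\lambda .
\]

1. We first solve the equation on $U_j$. The tilt $\eta_j=-d_Qf_j\otimes Z_j$
satisfies $df_j\circ(1+\eta_j)=0$ and $|\eta_j|\leq4/|d_Vf_j|$. By
\eqref{leib},
\[
\mathcal E(e^{h(f_j)},e^{h(f_j)}\eta_j)=e^{h(f_j)}\mathcal E(1,\eta_j).
\]
Let $\alpha_j$ be the solution of
\[
\nab_{Z_j}\alpha_j+(\dv Z_j)\alpha_j=e^{h(f_j)}\mathcal E(1,\eta_j)
\]
that vanishes on the incoming face of the flow box. Since $f_j$ is the flow
coordinate, $|\alpha_j|\leq c_je^{h(f_j)}/\min h'$. Here the minimum is over
$f_j(\overline U_j)$, and $c_j$ does not depend on $h$. Put
$\tilde\eta_j=\eta_j+e^{-h(f_j)}\alpha_j\otimes Z_j$. Then
$\mathcal E(e^{h(f_j)},e^{h(f_j)}\tilde\eta_j)=0$. Each bounded interval meets
only finitely many of the sets $f_j(\overline U_j)$, so for steep $h$ we have
$|\tilde\eta_j-\eta_j|\leq1$ for all $j$.

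2. We now patch these solutions. With
$\sigma_0=\lambda\sum_jw_j\tilde\eta_j$, \eqref{leib} gives
\[
\mathcal E(\lambda,\sigma_0)=-\sum_je^{h(f_j)}d\psi_j\circ(1+\tilde\eta_j).
\]
On the support of $d\psi_j$ we have $f_j<F$. Splitting each term by a finite
partition of unity, we can therefore write the right-hand side as
$\sum_{i\geq1}\omega_i$, where $\omega_i$ is supported in a compact subset of
$\{F>b_i\}$ and
\[
\sup|\omega_i|\leq c_i\,e^{h(a_i)},\qquad a_i<b_i,\qquad b_i\to\infty .
\]
The compact sets and the numbers $a_i,b_i,c_i$ do not depend on $h$.

Lemma 5.3 gives $\omega_i=D^*\sigma_i$, with $\sigma_i=0$ outside $\{F>b_i\}$.
Only finitely many $\sigma_i$ are nonzero on the compact shell
$\{k\leq F\leq k+1\}$. Wherever $\sigma_i\neq0$ on this shell,
\[
|\sigma_i|/\lambda\leq c_{ik}\,e^{h(a_i)-h(F)}
\leq c_{ik}\exp\Bigl(-\min(1,b_i-a_i)\min_{[k-1,k+1]}h'\Bigr),
\]
with $c_{ik}$ independent of $h$. Thus $\sum_{i\geq1}|\sigma_i|\leq\lambda$ for
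steep $h$. The smooth tilt $\eta=(\sigma_0-\sum_{i\geq1}\sigma_i)/\lambda$
solves $\mathcal E(\lambda,\lambda\eta)=0$ and satisfies
$|\eta|\leq2+4\sum_jw_j/|d_Vf_j|$.

3. It remains to prove completeness. Since $\lambda\geq1$, a curve of speed at
most $1$ for $g[\lambda,\eta]$ satisfies
\begin{equation}\label{speed}
|\dot x^Q|\leq1,\qquad |\dot x^V|\leq3+4\sum_j\frac{w_j}{|d_Vf_j|},
\end{equation}
where norms and components refer to $g$. Fix $k$. We claim that if
$\min_{[k-2,k+1]}h'$ is large enough, then no curve in $\{k\leq F\leq k+1\}$
satisfying \eqref{speed} passes from level $k$ to level $k+1$ in time $1/21$.

Suppose otherwise, and take a sequence of functions $h$ and such curves for
which this minimum $N$ tends to infinity. The shell is compact, meets finitely
many $U_j$, and $\sum w_j=1$. The curves are therefore uniformly Lipschitz, and
a subsequence converges to a Lipschitz curve $x(t)$, $0\leq t\leq1/21$, joining
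the two levels.

Let $t$ be an interior time at which $x$ and $F\circ x$ are differentiable.
Among the indices active at $x(t)$, choose $j$ for which $a=|d_Vf_j|(x(t))$ is
least. For every $i$ we have $w_i\leq\psi_ie^{-N(F-f_i)}$ on the shell. Hence
the weights of the inactive indices tend to zero uniformly near $x(t)$. In a
chart about $x(t)$, the constraints \eqref{speed} then confine the velocities,
and so the difference quotients, to arbitrarily small neighborhoods of a convex
set. In the limit we obtain
\[
|\dot x^Q(t)|\leq1,\qquad |\dot x^V(t)|\leq3+4/a .
\]
The function $(F-f_j)\circ x$ has a local minimum at $t$, and $a<4$. Therefore
\[
(F\circ x)'(t)=df_j(\dot x(t))\leq4+a(3+4/a)\leq20 .
\]
So $F$ increases by at most $20/21$ along the curve, a contradiction.

This proves the claim. For steep $h$, every crossing of a shell has length at
least $1/21$ in $g[\lambda,\eta]$. Since $F$ is proper, the metric is complete.
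\end{proof}

\begin{thm}
Let $\F$ be a Riemannian foliation of a connected manifold, and let $g$ be a
complete bundle-like metric. There are $\lambda$ and $\eta$ such that
$g[\lambda,\eta]$ is complete and its mean curvature form is basic and
harmonic.
\end{thm}

\begin{proof}
If $M$ is compact, apply Theorem 4.2. If the leaves are unbounded, apply
Proposition 5.4 with $\theta=0$. We may therefore assume that $M$ is not
compact and that the leaves are bounded.

In this case every metric $g[\lambda,\eta]$ is complete. Indeed, the
$g$-distance from a leaf closure is proper, and it is constant on leaves by the
two facts recalled at the start of this section. It is thus locally the
pull-back of a $1$-Lipschitz function on a local quotient, and so it is
$1$-Lipschitz for $g[\lambda,\eta]$ as well.

By Nozawa's theorem, fact 4), some metric on $M$ has closed basic mean
curvature. Rummler's formula [Ru] shows that the mean curvature form depends
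only on the leafwise volume and the orthogonal complement of the leaves, and
some $g[\lambda,\eta]$ has the same ones. A composition of dilations and tilts
is again of this form, so we may assume that $\kappa$ itself is closed and
basic. If $u>0$ is basic, then $g[u,0]$ has closed mean curvature
$\kappa-d\log u$, which is coclosed if and only if
\begin{equation}\label{adj}
L^*u=\dv(du-u\kappa)=0 .
\end{equation}

The leaf closures are compact submanifolds [Mo], and the squared distance from
each is smooth and basic near it. A locally finite sum of bump functions of
these distances gives a proper smooth basic function $v\geq0$. Let $c$ be a
large regular value of $v$, and let $\Sigma=v^{-1}(c)$. The flow of the basic
field $dv/|dv|^2$ identifies a collar of $\Sigma$ in $\{v\leq c\}$ with
$\Sigma\times(c-\varepsilon,c]$, foliated by the leaves of the slices. Using a
cutoff function of $v$, make the transverse metric a product near $\Sigma$. The
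double of $\{v\leq c\}$ is then a compact manifold with a Riemannian foliation.
It has a bundle-like metric equal to $g$ on $\Omega=\{v<c-\varepsilon\}$.

On the double, $\kb=\kappa$ over $\Omega$. To see this, pair $\kappa-\kb$ with
the basic form $\psi(v)(\kappa-\kb)$, where $\psi(v)\geq0$ is supported in
$\Omega$. Lemma 4.1, applied to each component of the double, now shows that
$\phib$ is a positive basic solution of \eqref{adj} on $\Omega$. Normalize
these solutions to equal $1$ at a fixed point, and let $c\to\infty$. By
Harnack's inequality and interior elliptic estimates, a subsequence converges
smoothly on compact sets to a positive basic solution on $M$.
\end{proof}

{\it Remark} 2. It is enough to assume that $g$ is transversely complete, that
is, that the geodesics orthogonal to the leaves are complete. Such a metric has
a complete dilation [AM, Proposition 15.1].

\section{THREE EXAMPLES}

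1. \emph{The tilt is needed.} Foliate $(\mathbb R/2\pi\mathbb Z)^2$ by the
circles $y=\text{const}$, and take $g=(dx-\sin x\,dy)^2+dy^2$. By \eqref{harm},
a harmonic mean curvature form is $k(y)\,dy$ with $k'=k^2$, and so is zero. If
$g[\lambda,0]$ had zero mean curvature, then by \eqref{div} the flow of
$\pd_y+\sin x\,\pd_x$ would preserve $\lambda\mu$. This is impossible, because
the closed orbit $x=\pi$ is attracting.

\medskip
2. \emph{A non-basic dilation is needed.} Foliate a flat torus $(T^2,g_0)$ of
unit area by lines of Liouville slope. Then $\phi=1$, and the basic functions
are constant. Fourier series give a smooth $\lambda>0$ with $\int\lambda=1$
such that $\lambda-1$ is not the derivative along the lines of any smooth
function. By Theorem 4.3, no tilt and basic dilation of $g_0[\lambda,0]$ has
harmonic mean curvature.

\medskip
3. \emph{Completeness is needed.} Let $N_1$ be Carri\`ere's manifold [Car], the
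mapping torus of a matrix in $SL(2,\mathbb Z)$ with eigenvalues $a>1$ and
$1/a$. In eigencoordinates it has the metric
$a^{-2t}dx^2+a^{2t}dy^2+dt^2$, and the $x$-lines form a Riemannian foliation
with $\kappa=(\log a)\,dt$. Let $\gamma$ be the loop $x=y=0$. A thin solid
torus $W$ around $\gamma$ is foliated as a product of an annulus and an
interval. Embed the annulus isometrically in $T^2$, for a suitable metric on
$T^2$. Then $W$ also embeds in $N_0=T^2\times S^1$, foliated by the circles,
and the embedding preserves the foliation and the transverse metric. Form
\[
M=\bigl(N_0\times(-\infty,0)\bigr)\cup\bigl(W\times\mathbb R\bigr)\cup\bigl(N_1\times(0,\infty)\bigr).
\]
This is a Hausdorff $4$-manifold. The leaves of the slices $s=\text{const}$,
where $s$ is the last coordinate, form a Riemannian foliation of $M$.

Suppose that some metric on $M$ has basic mean curvature $\kappa$. By Rummler's
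formula we may take the metric to be bundle-like. For $s\neq0$ the pull-back of
$\kappa$ to a slice is the mean curvature form of that compact slice. By
fact 1), $\int_{\gamma\times\{s\}}\kappa$ equals $\log a$ for $s>0$ and $0$ for
$s<0$. This contradicts continuity at $s=0$. Thus no metric on $M$ has even
basic mean curvature.

\section{CONCLUDING REMARKS}

The equation $\delta\kappa=0$ makes sense for any foliation, and so does the
definition of $g[\lambda,\eta]$. This part of the conclusion turns out to need
no transverse structure when $q\geq2$.

\begin{prop}
Let $\F$ be an arbitrary foliation of a compact connected manifold. If
$q\geq2$, then for every $g$ in an open dense set of metrics there is a smooth
$\lambda>0$, unique up to a constant factor, such that $g[\lambda,0]$ has
coclosed mean curvature. If $q=1$, a coclosed mean curvature form is zero.
\end{prop}

\begin{proof}
Let $q\geq2$. The condition that $Q$ be bracket-generating is open. By Lobry's
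theorem [Lo], a generic pair of vector fields is bracket-generating at every
point. Perturbing two members of a local frame of $Q$, successively over a
finite cover, we see that an arbitrarily small tilt achieves the condition.
Assume that it holds.

By Rummler's formula, $g[\lambda,0]$ has mean curvature
$\kappa-d_Q\log\lambda$. This form is coclosed if and only if
$\mathcal G^*\lambda=0$, where
$\mathcal Gf=\dv(d_Qf)+\langle\kappa,df\rangle$. No function $\mathcal Gf$ is
everywhere positive, as one sees at a maximum of $f$. The Hahn--Banach theorem
therefore gives a probability measure annihilated by $\mathcal G^*$. Locally
$\mathcal G^*$ is $\sum_ae_a^2$ plus lower-order terms, so this measure has a
smooth density $\lambda$ by H\"ormander's theorem [H]. By the strong maximum
principle [Bo], a nonnegative solution that vanishes at one point vanishes
identically. Hence $\lambda>0$. The same principle, applied to
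$\lambda_1-\min(\lambda_1/\lambda)\,\lambda$ for a second solution $\lambda_1$,
gives uniqueness.

If $q=1$, write $\kappa=k\nu$ for a local unit normal $\nu$. Then
$\dv\kappa=\nu(k)-k^2$. If this vanishes, then $k=0$ at a maximum of $k^2$.
\end{proof}

In codimension one, therefore, a metric with $\delta\kappa=0$ exists exactly
when the foliation is taut, and the Reeb foliation has none. For a Riemannian
foliation with $q\geq2$, a tilt keeps the metric bundle-like. For a generic
bundle-like metric, then, dilation alone makes the whole of $\kappa$ coclosed,
though not necessarily basic.

One question is left open. The function $\phi$ always depends smoothly on the
pair $(\F,g)$, but the rank of $D$ on $\im\Pi$ in Lemma 3.2 may jump as $\F$
varies. We do not know whether a smooth family of Riemannian foliations on a
compact manifold always has a smooth family of bundle-like metrics with
harmonic mean curvature when $H^1(M;\mathbb R)\neq0$.

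\bigbreak
\centerline{References}
\bigbreak
\def\bb{\medbreak}
\noindent[AL]\quad J. A. \Alv, The basic component of the mean curvature of
Riemannian foliations, {\it Ann.\ Global Anal.\ Geom.} {\bf 10} (1992), 179--194.
\bb
\noindent[AK]\quad J. A. \Alv\ and Y. A. Kordyukov, Long time behavior of
leafwise heat flow for Riemannian foliations, {\it Compositio Math.} {\bf 125}
(2001), 129--153.
\bb
\noindent[AM]\quad J. A. \Alv\ and X. M. Masa, Morphisms between complete
Riemannian pseudogroups, {\it Topology Appl.} {\bf 155} (2008), 544--604.
\bb
\noindent[Bo]\quad J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et
unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es, {\it Ann.\ Inst.\ Fourier} {\bf 19} (1969), 277--304.
\bb
\noindent[Car]\quad Y. Carri\`ere, Flots riemanniens, {\it Ast\'erisque}
{\bf 116} (1984), 31--52.
\bb
\noindent[Dom]\quad D. \Dom, Finiteness and tenseness theorems for Riemannian
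foliations, {\it Amer.\ J.\ Math.} {\bf 120} (1998), 1237--1276.
\bb
\noindent[GW]\quad R. E. Greene and H. Wu, Embedding of open Riemannian
manifolds by harmonic functions, {\it Ann.\ Inst.\ Fourier} {\bf 25} (1975),
215--235.
\bb
\noindent[H]\quad L. H\"ormander, Hypoelliptic second order differential
equations, {\it Acta Math.} {\bf 119} (1967), 147--171.
\bb
\noindent[JR]\quad S. D. Jung and K. Richardson, The mean curvature of
transverse K\"ahler foliations, {\it Doc.\ Math.} {\bf 24} (2019), 995--1031.
\bb
\noindent[Lo]\quad C. Lobry, Une propri\'et\'e g\'en\'erique des couples de
champs de vecteurs, {\it Czechoslovak Math.\ J.} {\bf 22} (1972), 230--237.
\bb
\noindent[MMR]\quad P. March, M. Min-Oo and E. A. Ruh, Mean curvature of
Riemannian foliations, {\it Canad.\ Math.\ Bull.} {\bf 39} (1996), 95--105.
\bb
\noindent[Mas]\quad X. M. Masa, Duality and minimality in Riemannian
foliations, {\it Comment.\ Math.\ Helv.} {\bf 67} (1992), 17--27.
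\bb
\noindent[Ma]\quad A. Mason, An application of stochastic flows to Riemannian
foliations, {\it Houston J.\ Math.} {\bf 26} (2000), 481--515;
arXiv:math/9812117.
\bb
\noindent[Mo]\quad P. Molino, {\it Riemannian Foliations}, Birkh\"auser,
Boston, 1988.
\bb
\noindent[No]\quad H. Nozawa, Haefliger cohomology of complete Riemannian
foliations, arXiv:1209.3817.
\bb
\noindent[NR]\quad H. Nozawa and J. I. Royo Prieto, Tenseness of Riemannian
flows, {\it Ann.\ Inst.\ Fourier} {\bf 64} (2014), 1419--1439.
\bb
\noindent[Ru]\quad H. Rummler, Quelques notions simples en g\'eom\'etrie
riemannienne et leurs applications aux feuilletages compacts, {\it Comment.\
Math.\ Helv.} {\bf 54} (1979), 224--239.
\bb
\noindent[Sa]\quad K. S. Sarkaria, A finiteness theorem for foliated manifolds,
{\it J.\ Math.\ Soc.\ Japan} {\bf 30} (1978), 687--696.

\end{document}
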